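# Optimal score tests for missing at random in nonparametric location–scale regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether an outcome is missing at random (MAR) or missing not at random (MNAR) determines how incomplete data should be analysed. Existing tests rely on an instrumental variable or on parametric covariate effects. We show that neither is needed when the outcome follows a location–scale regression. The regression function, the scale function, the error distribution and the baseline of the propensity are all left unspecified. With continuous errors and a logistic or probit link, every MNAR law differs observably from all MAR laws once the response rate takes three values. Two values do not suffice in general. Under smoothness and rank conditions, we determine the minimax detection rate. It is $n^{-1/6}$ for normal errors, $n^{-1/4}$ for gamma errors and $n^{-1/2}$ for all others. When the scale is known to be constant, only normal errors are exceptional, with rate $n^{-1/4}$. A single test of asymptotically exact size attains the rate in each model without knowledge of the error law or the link. We also find the power envelope at the root-$n$ scale and give score tests that approach it.

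## 1 Introduction

Outcomes go unrecorded in most surveys and clinical studies. Following Rubin (1976), they are called MAR if response is independent of the outcome given the covariates, and MNAR otherwise. The two cases call for different analyses, so one would like the data to decide between them. Some restriction is unavoidable, since otherwise MAR can explain any observed data. The question is how weak the restriction can be, and how much power then remains.

Two kinds of restriction have been used. The first is an instrumental variable, on which the tests of Breunig (2019) and Duan et al. (2020) depend. Instruments are also the usual way to identify the propensity model of Kim and Yu (2011), whose baseline is nonparametric (Shao and Wang, 2016; Shetty et al., 2025).

The second is a parametric model. Miao et al. (2016) proved identification for normal outcomes and for normal and $t$ mixtures. Morikawa and Kim (2021) and Li et al. (2023) work with a parametric propensity. Wang, Lu and Liu (2021), the starting point of this paper, avoided identification by using score tests, which need estimates only under MAR. They assume that the log-odds of response is linear and that the regression function is parametric. A departure from either form can be mistaken for MNAR, and their power results concern root-$n$ alternatives only.

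It is also known that the score for nonignorability can vanish in parametric normal models. Higher derivatives of the likelihood, and rates such as $n^{-1/6}$, then appear (Lee and Chesher, 1986; Rotnitzky et al., 2000; Amengual et al., 2025). To our knowledge, no optimality theory has been available when both the covariate effects and the error law are unknown.

In this paper we give such a theory for location–scale regression. There are three contributions.

1. We prove that MAR is testable against every alternative in the model if the response rate takes three values (Theorem 1).
2. We find the minimax detection rate for every error law in a nonparametric class, and construct one test that attains it adaptively (Theorems 2 and 3). The guarantee is uniform, and covers fixed alternatives as well as error laws that drift towards an exceptional one.
3. We compute the efficient information and approach the resulting power envelope (Theorem 4).

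Several ingredients have precedents. Independence of errors and covariates has been tested as a model check by Einmahl and Van Keilegom (2008) and Sen and Sen (2014), and in selection models by Huber and Melly (2015). Our omnibus statistic has the kernel form of Gretton et al. (2005), orthogonalized as in Neyman (1959) and Chernozhukov et al. (2018). A tail argument in the proof of Theorem 1 is in the spirit of D'Haultfœuille and Maurel (2013). They identify location–scale effects when response becomes independent of the covariates at large outcomes, which excludes MAR with a varying response rate. Independent errors play a similar identifying role in causal discovery (Hoyer et al., 2009).

## 2 Score test

Let $X$ be a covariate vector, $Y$ an outcome, and $D$ the indicator that $Y$ is observed. The data are $n$ independent copies of $(X,D,DY)$. We assume that
$$Y=\mu(X)+\sigma(X)\varepsilon,\qquad \varepsilon\sim F\ \text{ independent of }X, \tag{1}$$
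$$\mathrm{pr}(D=1\mid X,Y)=G\{g(X)+\gamma Y\}, \tag{2}$$
where $\mu$, $\sigma>0$, $g$ and $F$ are unknown. The hypothesis of MAR is $H_0:\gamma=0$. Under $H_0$, model (2) places no parametric restriction on the response rate $p(x)=\mathrm{pr}(D=1\mid X=x)$. The link satisfies the following condition throughout.

**(G)** $G$ is a distribution function with $G'>0$, with bounded derivatives of every order, and with $\int_0^\infty(1-G)<\infty$. It extends to a meromorphic function on $\mathbb C$ that has at least one zero or pole, and only finitely many in each horizontal strip.

The logistic link satisfies (G), with poles at the odd multiples of $\mathrm i\pi$. So does the probit link $\Phi$. It has zeros by Hadamard's factorization theorem. They are finite in number in each strip because, uniformly there, $\Phi(z)\to1$ on the right and $\Phi(z)\sim-\Phi'(z)/z$ on the left.

Put $a=g+\gamma\mu$ and $u=\log G$. Given $X=x$ and $D=1$, the error has law
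$$R_x(dv)=G\{a(x)+\gamma\sigma(x)v\}\,F(dv)/p(x). \tag{3}$$

### 2.1 Testability of MAR

Two laws are *of one type* if an increasing affine map carries one to the other. The observed data can be explained by a MAR model satisfying (1) exactly when almost all the laws $R_x$ are of one type.

**Theorem 1.** *Suppose that $\gamma\ne0$, that the support of $F$ has an accumulation point, and that $(a(X),\sigma(X))$ is not almost surely confined to two points. Then the laws $R_x$ are not almost all of one type. Hence no MAR model satisfying (1) has the same observed-data law.*

No moment, density or smoothness condition is needed. Since $p$ is a function of $(a,\sigma)$, it is enough that the observable $p(X)$ is not confined to two values. The next examples show that the number three, and the presence of a zero or pole, are both needed. In both, $\sigma\equiv1$ and $\gamma=1$.

**Example 1.** Let $G$ be logistic, let $a(X)=\pm c$, and let $F$ have density proportional to $1/\cosh(v/2)$, or equivalently to $e^{-v/2}G(v)$. The two laws (3) have densities proportional to $e^{-v/2}G(v)G(v\pm c)$. These are translates of each other, so MAR fits the data exactly.

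**Example 2.** Let $G(t)=\exp(-e^{-t})$, which has no zeros or poles, and let $F=G$. Then $R_x$ has density proportional to $\exp[-v-\{1+e^{-a(x)}\}e^{-v}]$. By the familiar max-stability of the Gumbel law, these are all translates of $F$, whatever the function $a$.

### 2.2 Score test under a nonparametric location or location–scale model

We treat two models together and index them by $k$. In the *location model* ($k=1$), $\sigma\equiv1$ and the variance of $F$ is unknown. In the *location–scale model* ($k=2$), $\sigma$ is unknown and $F$ has variance one. Define
$$\theta_i(x)=\sigma(x)^i\,u^{(i)}\{a(x)\},\qquad i=1,2,3.$$
Fix $\beta>d/2$ and a large constant $L$. Let $\mathcal P_k$ be the set of parameters $(P_X,\mu,\sigma,a,F,\gamma)$ that satisfy the following conditions.

**(C1)** $X\in[0,1]^d$. The functions $\mu,\sigma,a$ have Hölder norm of order $\beta$ at most $L$. Also $\sigma\ge1/L$ and $|\gamma|\le L$.

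**(C2)** $F$ has mean zero and a density bounded by $L$, and $\mathbb E\exp(|\varepsilon|/L)\le L$.

**(C3)** The covariance matrix of $(\theta_1(X),\dots,\theta_{k+1}(X))$ has smallest eigenvalue at least $1/L$.

The law of $X$ may be discrete, continuous or mixed. Condition (C3) measures the variation of the response mechanism across covariate values. For $k=1$ and the logistic link, its matrix is nonsingular exactly when $p(X)$ takes at least three values, so Example 1 shows that it cannot be dropped. For any link in (G), the matrix is nonsingular if $\sigma$ is constant and $a(X)$ has infinite support. This is because $u^{(i)}$ has a pole of exact order $i$ at each zero or pole of $G$.

Write $\mathbb E_1$, $\mathrm{Var}_1$ and $\mathrm{Cov}_1$ for moments given $D=1$. Let $m(x)=\mathbb E_1(Y\mid X=x)$. Let $s\equiv1$ if $k=1$, and $s^2(x)=\mathrm{Var}_1(Y\mid X=x)$ if $k=2$. The complete-case residual is $Z=\{Y-m(X)\}/s(X)$.

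Set aside two blocks of $n_0=\lfloor n/\log n\rfloor$ observations each. The second block is used only in Section 2.4. From the first, construct estimators $\hat m,\hat s,\hat p$, with $\hat s\equiv1$ if $k=1$. We require that $\hat m$ be bounded, that $\hat s$ and $\hat p$ stay in fixed compact subsets of $(0,\infty)$ and $(0,1)$, and that, uniformly over $\mathcal P_k$,
$$\eta^2:=\mathbb E_1\{(\hat m-m)^2+(\hat s-s)^2+(\hat p-p)^2\}(X)=o_p(n^{-1/2}). \tag{4}$$
Section S2 shows that piecewise polynomial least squares meets these requirements. Label the complete cases outside the two blocks $1,\dots,N$, and put $\hat z_i=\{y_i-\hat m(x_i)\}/\hat s(x_i)$.

As $p$ is unrestricted, the information on $\gamma$ lies in (3). The score of (3) at $\gamma=0$ is $\theta_1(X)\varepsilon$, and the higher derivatives are polynomials in $\varepsilon$. To make polynomials insensitive to errors in $\hat m$ and $\hat s$, define, for a moment sequence $\nu$ and $j>k$,
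$$\Psi_j(z;\nu)=z^j-\nu_j-j\nu_{j-1}z-\tfrac12(k-1)\,j\nu_j(z^2-1).$$
Let $\hat\nu$ be the sample moments of the $\hat z_i$. For a weight function $w$ with sample mean $\bar w$, put
$$S_j(w)=N^{-1/2}\sum_{i=1}^N\{w(x_i)-\bar w\}\,\Psi_j(\hat z_i;\hat\nu).$$
Let $w_\iota(x)=x^\iota/\iota!$, where $\iota$ runs over all multi-indices. The test statistic is
$$T_n=\sum_{j>k}\sum_\iota (j!)^{-4}S_j(w_\iota)^2 .$$

To calibrate it, define the $\ell^2$-valued maps $W=(w_\iota)_\iota$ and $\hat\Psi=\{\Psi_j(\cdot;\hat\nu)/(j!)^2\}_{j>k}$. Let $\hat\lambda_l$ and $\hat\lambda'_{l'}$ be the eigenvalues of the sample covariance operators of $W(x_i)$ and $\hat\Psi(\hat z_i)$. They can be computed from two $N\times N$ Gram matrices. Let $q_n$ be the upper $\alpha$ quantile of $\sum_{l,l'}\hat\lambda_l\hat\lambda'_{l'}\chi^2_{ll'}$, where the $\chi^2_{ll'}$ are independent chi-squared variables with one degree of freedom. We reject $H_0$ if $T_n>q_n$. The link is not used.

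**Theorem 2.** *For $k=1,2$ and $0<\alpha<1$, $\mathrm{pr}(T_n>q_n)\to\alpha$ uniformly over the members of $\mathcal P_k$ with $\gamma=0$.*

### 2.3 Local power and the detection boundary

Define the order $r_k(F)$ by the following table. Here “gamma” includes shifted and reflected gamma laws.

| Error law $F$ | $r_1(F)$ | $r_2(F)$ |
|---|---|---|
| normal | 2 | 3 |
| gamma | 1 | 2 |
| any other | 1 | 1 |

**Theorem 3.** *Let $\mathcal F$ be a nonempty, weakly closed set of error laws allowed in $\mathcal P_k$, and let $r=\max_{F\in\mathcal F}r_k(F)$.*

*(i) If $M_n\to\infty$, then $\mathrm{pr}(T_n>q_n)\to1$ uniformly over the members of $\mathcal P_k$ with $F\in\mathcal F$ and $|\gamma|\ge M_nn^{-1/(2r)}$.*

*(ii) Fix $F\in\mathcal F$ with $r_k(F)=r$, and fix $(P_X,\mu,\sigma,a)$ satisfying (C1) and (C3) with some $L'<L$ in place of $L$. Let $\gamma=\gamma_n=o(n^{-1/(2r)})$. Then there are MAR members of $\mathcal P_k$, with the same $P_X$ and $F$, such that the total variation distance between the two laws of the observed sample tends to zero. If $r\ge2$, the two values of $\mathbb EY$ differ by $\gamma_n\mathrm{var}(\varepsilon)\mathbb E\{\sigma(X)\theta_1(X)\}+O(\gamma_n^2)$.*

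Thus $n^{-1/(2r)}$ is the minimax detection rate over $\mathcal F$, and the test attains it without knowing $\mathcal F$. Over the whole class, the rate is $n^{-1/4}$ in the location model and $n^{-1/6}$ in the location–scale model. Knowing $F$ and $G$ would not improve any of these rates.

The table has a simple explanation. To first order, selection tilts $F$ exponentially. A shift absorbs this tilt only for the normal law. A shift and a rescaling absorb it only for the normal and gamma laws. For the normal law, they absorb the second-order term too.

Since $\theta_1>0$, part (ii) also shows that, when $r\ge2$, no estimator of $\mathbb EY$ converges uniformly at a rate faster than $n^{-1/(2r)}$. With normal errors, therefore, passing a test of MAR cannot justify a MAR-based interval of root-$n$ length.

### 2.4 Efficient score test

At the root-$n$ scale the best constant can also be found. Suppose that $F$ has an absolutely continuous density $f$ with $\mathbb E\{(1+\varepsilon^2)\psi^2(\varepsilon)\}<\infty$, where $\psi=-f'/f$. At a null parameter, define
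$$\Delta=\min_{c_1,c_2}\mathbb E[\varepsilon-c_1\psi(\varepsilon)-c_2\{\varepsilon\psi(\varepsilon)-1\}]^2,\qquad \mathcal I=\mathrm{pr}(D=1)\,\mathrm{Var}_1\{\theta_1(X)\}\,\Delta, \tag{5}$$
where $c_2=0$ if $k=1$.

Fix $J>k$ and put $\hat\theta=\hat s\,u'\{G^{-1}(\hat p)\}$. Among the complete cases of the second block, regress the estimated residuals on their estimated polynomials $\Psi_{k+1},\dots,\Psi_J$. Let $\hat b$ be the vector of slopes, replaced by a fixed nonzero vector if it is zero or undefined. Define
$$U_{n,J}=\sum_{j=k+1}^J\hat b_jS_j(\hat\theta)\Big/(\hat V\,\hat b^\top\hat\Sigma\hat b)^{1/2}.$$
Here $\hat V$ is the sample variance of $\hat\theta(x_i)$, and $\hat\Sigma$ is the sample covariance matrix of $\{\Psi_j(\hat z_i;\hat\nu)\}_{k<j\le J}$, both over $i\le N$.

**Theorem 4.** *(i) $U_{n,J}\to\mathcal N(0,1)$ in distribution, uniformly over the MAR members of $\mathcal P_k$.*

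*Now fix a null parameter that satisfies (C1)–(C3) with some $L'<L$ and has a density $f$ as above. Keeping $a$ fixed, let $\gamma=n^{-1/2}\gamma_0$ with $\gamma_0>0$.*

*(ii) $U_{n,J}\to\mathcal N(\gamma_0\mathcal I_J^{1/2},1)$ in distribution, where $\mathcal I_J\uparrow\mathcal I$ as $J\to\infty$.*

*(iii) Any test of asymptotic size at most $\alpha$ over the MAR members of $\mathcal P_k$ has limiting power at most $\Phi\{\gamma_0\mathcal I^{1/2}-\Phi^{-1}(1-\alpha)\}$.*

The one-sided tests based on $U_{n,J}$ therefore come arbitrarily close to the power envelope. In the location model with the logistic link,
$$\mathcal I=\mathrm{pr}(D=1)\;\mathrm{Var}_1\{p(X)\}\;\big\{\mathrm{var}(\varepsilon)-1/\mathbb E\psi^2(\varepsilon)\big\}.$$
The last factor is the gap in the Cramér–Rao inequality for location. So the first-order information about nonignorability comes from variation in the response rate combined with non-normality of the errors.

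## 3 Discussion

Independence of the errors can replace both an instrument and parametric covariate effects in testing MAR. Theorems 1–4 say when this is possible and how much power is available.

The conclusions depend on (1) holding in the population. A rejection refutes MAR and (1) jointly, so it may reflect errors whose shape changes with the covariates. Our model is not nested with that of Wang, Lu and Liu (2021), whose second test permits such errors but needs parametric covariate effects.

The results are asymptotic, and we report no numerical study. We do not claim that $\beta>d/2$ is the least smoothness that suffices. For $k=2$, Condition (C3) requires four values of $(a,\sigma)$, whereas Theorem 1 requires three. The rate with exactly three values remains open.

## Supplementary Materials

### S1 Proof of Theorem 1

**Lemma 1.** *Let $M_1,\dots,M_l$ and $M'_1,\dots,M'_l$ be increasing affine maps. If $\prod_iG(M_iv)=c\prod_iG(M'_iv)$ on a set with an accumulation point, then the two lists agree up to order.*

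*Proof.* The identity extends to $\mathbb C$. Cancel common factors and suppose that some factors remain.

The zeros and poles of $G$ are nonreal and symmetric about the real axis. Let $y_0$ be their smallest positive imaginary part. Let $\zeta$ be the signed measure whose mass at $\xi\in\mathbb R$ is the order of $G$ at $\xi+\mathrm iy_0$, counted negatively for a pole.

Let $b$ be the largest remaining slope. On the line $\operatorname{Im}v=y_0/b$, only the factors of slope $b$ have zeros or poles. If $a_i$ and $a_i'$ are their intercepts on the two sides, comparing orders on this line gives
$$\zeta*\Big(\sum\delta_{-a_i}-\sum\delta_{-a'_i}\Big)=0.$$
Both measures are nonzero and finitely supported. Their convolution therefore has an atom at the sum of their rightmost atoms, a contradiction. ∎

Replacing $(\varepsilon,\gamma)$ by $(-\varepsilon,-\gamma)$ if necessary, take $\gamma>0$. If the theorem fails, there are points $x_1,x_2,x_3$ for which the maps $M_j(v)=a(x_j)+\gamma\sigma(x_j)v$ are distinct and the laws $R_j=R_{x_j}$ are of one type.

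Write $Q^\tau(B)=Q(\tau B)$ for a measure $Q$ and an increasing affine map $\tau$. Then $R_j=R_1^{\tau_j}$ for some such maps, with $\tau_1$ the identity. The $\tau_j$ are distinct. Indeed, $R_i=R_j$ would make $G\circ M_i$ proportional to $G\circ M_j$ on the support of $F$, contrary to Lemma 1.

For $\tau$ in the group generated by $\tau_2$ and $\tau_3$, the laws $R_1^\tau$ and $R_1$ are equivalent. The functions $c_\tau=\log(dR_1^\tau/dR_1)$ satisfy
$$c_{\tau\tau'}=c_\tau\circ\tau'+c_{\tau'},\qquad c_{\tau_j}=u\circ M_j-u\circ M_1+\log\{p(x_1)/p(x_j)\}. \tag{6}$$

*Step 1: $\tau_2$ and $\tau_3$ commute.* Their commutator $\tau$ is a translation, by $t$ say. In $c_\tau$ the constants from (6) cancel, leaving a finite sum of terms $\pm u\circ M$ with $M$ increasing and affine.

Suppose that $t\neq0$. Inverting $\tau$ if necessary, take $t>0$. Choose a bounded interval $I$ with $R_1(I)>0$. For $l\ge0$,
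$$R_1\{I+(l+1)t\}\ \ge\ \exp\Big(-\sup_{I+lt}|c_\tau|\Big)\,R_1(I+lt).$$
By (G), $|u|$ is decreasing and integrable at $+\infty$, so the suprema are summable over $l$. Hence $R_1(I+lt)$ is bounded away from zero, which is impossible for a probability measure. So $t=0$.

*Step 2: comparison of factors.* By (6), the equality $c_{\tau_2\tau_3}=c_{\tau_3\tau_2}$ reads
$$G(M_1\tau_2v)\,G(M_2\tau_3v)\,G(M_3v)=G(M_2v)\,G(M_3\tau_2v)\,G(M_1\tau_3v).$$
It holds almost everywhere, and so by continuity on the support of $F$. By Lemma 1, $M_1\tau_2$ equals $M_2$, $M_3\tau_2$ or $M_1\tau_3$. The last two are excluded because $M_1\ne M_3$ and $\tau_2\ne\tau_3$.

Thus $M_1\tau_2=M_2$. Substituting this and (3) into $R_2=R_1^{\tau_2}$ shows that $F^{\tau_2}$ is proportional to $F$, and hence equal to it. A nondegenerate law is invariant under no increasing affine map other than the identity. So $\tau_2=\tau_1$, a contradiction. ∎

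### S2 Compactness and the preliminary estimators

Below, $K$ denotes a constant that may depend on a fixed index $j$ but not on the member of $\mathcal P_k$. Put
$$\rho_j(x)=\mathbb E_1(Z^j\mid X=x),\qquad V_j^2=\mathrm{Var}_1\{\rho_j(X)\}.$$
For $j\le k$, the function $\rho_j$ is constant.

The set $\mathcal P_k$ is compact under weak convergence of $P_X$ and $F$, uniform convergence of $\mu,\sigma,a$, and convergence of $\gamma$. It therefore suffices to prove uniform statements along convergent sequences. Along such a sequence all moments of $F$ converge, by (C2), and $p,m,s,\rho_j,\theta_i$ converge uniformly. It follows that $p$, $1-p$ and $s$ are bounded away from zero on $\mathcal P_k$, and that
$$\sup_x\mathbb E_1\{\exp(|Z|/K)\mid X=x\}\le K. \tag{7}$$

By (3) and (G), the functions $p$, $m$ and $\mathbb E_1(Y^2\mid X=\cdot)$ are smooth functions of $(\mu,\sigma,a)$, with uniformly bounded derivatives. So they lie in a fixed Hölder ball of order $\beta$. Estimate each by least squares, using piecewise polynomials of degree less than $\beta$ on a regular grid with about $n_0^{d/(2\beta+d)}$ cells. Form $\hat s^2$ from the two estimated moments when $k=2$. Truncate all estimators to bounds valid over $\mathcal P_k$.

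We use Theorem 11.3 of Györfi et al. (2002). Suppose that the regression function and the conditional variance are bounded. Then, for any design, truncated least squares over a linear space of dimension $q$ from $l$ observations has mean integrated squared error at most $Kq(1+\log l)/l$ plus eight times the squared approximation error. This gives $\eta^2=O_p(n_0^{-2\beta/(2\beta+d)}\log n)$, which implies (4) because $\beta>d/2$.

### S3 The size of the signal

Let $\nu$ now denote the moments of $F$, and let $\kappa=\nu_3/2$ when $k=2$.

**Lemma 2.** *For each $j>k$, uniformly over $\mathcal P_k$ and $x$,*
$$\rho_j=\nu_j+\gamma\theta_1A_j+\frac{\gamma^2}{2}(\theta_2B_j+\theta_1^2C_j)+\frac{\gamma^3}{6}(\theta_3H_j+\theta_1\theta_2H_j'+\theta_1^3H_j'')+O(\gamma^4). \tag{8}$$
*The coefficients are polynomials in the moments of $F$, and $A_j=\mathbb E\{\varepsilon\Psi_j(\varepsilon;\nu)\}$. Moreover:*

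*(a) $A_j=0$ for all $j>k$ if and only if $r_k(F)\ge2$.*

*(b) If $r_k(F)\ge2$, then $C_j=0$ for all $j>k$. In this case $B_2=2\nu_2^2$ if $k=1$, and $B_3=6\kappa(1+\kappa^2)$ if $k=2$.*

*(c) If $k=2$, then $C_3=A_4-\frac52\nu_3A_3$. If in addition $F$ is normal, then $H_3=6$ and $H_3'=H_3''=0$.*

*Proof.* The quantity $\rho_j(x)$ is the $j$th central moment ($k=1$) or standardized moment ($k=2$) of $R_x$. It is a smooth function of the integrals $\int v^l\omega\,dF$, $0\le l\le j$, where $\omega(v)=G(a+\gamma\sigma v)/G(a)$.

Up to a remainder $O(\gamma^4v^4)$, $\omega$ equals the cubic Taylor polynomial in $\gamma$ of
$$\exp(t_1v+t_2v^2/2+t_3v^3/6),\qquad t_i=\gamma^i\theta_i.$$
This gives (8), with the coefficients of the formal expansion of the moment under this tilt. The influence function of the moment is $\Psi_j(\cdot;\nu)$. Hence $A_j$, $B_j$ and $H_j$ equal $\mathbb E\{\varepsilon^i\Psi_j(\varepsilon;\nu)\}$ for $i=1,2,3$. The coefficient $C_j$ is the second derivative of the moment under the tilt $e^{tv}$, at $t=0$.

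(a) For $k=1$, the equations $A_j=0$ are $\nu_{j+1}=j\nu_2\nu_{j-1}$, the recursion for normal moments. For $k=2$, they are $\nu_{j+1}=j\nu_{j-1}+j\kappa\nu_j$. This is the recursion for the standardized gamma law with skewness $2\kappa$, or for the normal law if $\kappa=0$. By (C2), the moments determine $F$.

(b) The tilt $e^{tv}$ translates a normal law. It turns a standardized gamma variable $\varepsilon$ into $(\varepsilon+t)/(1-\kappa t)$. Hence $C_j=0$.

For $k=1$, $B_2=\nu_4-\nu_2^2=2\nu_2^2$. For $k=2$, the recursion gives $\nu_4=3+6\kappa^2$ and $\nu_5=20\kappa+24\kappa^3$. Therefore
$$B_3=\nu_5-4\nu_3-\tfrac32\nu_3(\nu_4-1)=6\kappa(1+\kappa^2).$$

(c) Under the tilt $e^{tv}$, the cumulants satisfy $d\chi_i/dt=\chi_{i+1}$. Differentiating $\chi_3\chi_2^{-3/2}$ twice gives
$$C_3=\chi_5-\tfrac92\chi_3\chi_4+\tfrac{15}4\chi_3^3.$$
Also $A_3=\chi_4-\frac32\chi_3^2$ and $A_4=\chi_5-2\chi_3\chi_4$, and the identity follows.

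A normal law stays normal under the tilts with $t_3=0$, so $H_3'=H_3''=0$. Finally, $H_3=\mathbb E(\varepsilon^6-3\varepsilon^4)=6$. ∎

Define the seminorm $\|q\|_*=\|\mathrm{Cov}_1\{W(X),q(X)\}\|$, and put $\Lambda_j=\|\rho_j\|_*$. Polynomials are dense in $C([0,1]^d)$. Hence a continuous $q$ has $\|q\|_*=0$ only if $q(X)$ is almost surely constant. By (C3), and by compactness of $\mathcal P_k$ and the unit sphere,
$$\Big\|\sum_{i\le k+1}c_i\theta_i\Big\|_*\ge K^{-1}\sum_{i\le k+1}|c_i|\qquad\text{for all real }c_i. \tag{9}$$
From (8) and (9),
$$|\gamma A_j|\le K(\Lambda_j+\gamma^2),\qquad V_j\le K(|\gamma A_j|+\gamma^2)\le K(\Lambda_j+\gamma^2). \tag{10}$$

**Lemma 3.** *Consider a convergent sequence in $\mathcal P_k$ with $\gamma_n\ne0$ and limiting error law $F$. If $r\ge r_k(F)$, then $\limsup\Lambda_j/|\gamma_n|^r>0$ for some $j>k$.*

*Proof.* Suppose that $\Lambda_j=o(|\gamma_n|^r)$ for every $j$.

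First let $\gamma_n$ have a nonzero limit. At the limiting parameter, every $\rho_j(X)$ is almost surely constant. By (7), the laws $R_x$ are then almost all of one type. But $F$ has a density, and (C3) prevents $(a(X),\sigma(X))$ from being confined to two points. This contradicts Theorem 1.

Now let $\gamma_n\to0$. We examine the three orders in (8) in turn.

*First order.* By (10), $A_j\to0$ for every $j$. Lemma 2(a) gives $r_k(F)\ge2$. Hence $r\ge2$, and $C_j\to0$ by Lemma 2(b).

*Second order.* Equations (8) and (9) now give $|\gamma_nA_j|+\gamma_n^2|B_j|=o(\gamma_n^2)$. So $A_j=o(\gamma_n)$ and $B_j\to0$. By Lemma 2(b), this is possible only if $k=2$ and $F$ is normal. Hence $r\ge3$.

*Third order.* By Lemma 2(c) and the previous step, $C_3=o(\gamma_n)$. Also $H_3',H_3''\to0$ and $H_3\to6$. Thus, uniformly in $x$,
$$\rho_3=\nu_3+\gamma_nA_3\theta_1+\tfrac12\gamma_n^2B_3\theta_2+\gamma_n^3\theta_3+o(|\gamma_n|^3).$$
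By (9), $\Lambda_3\ge|\gamma_n|^3/K$ for large $n$, a contradiction. ∎

### S4 The effect of estimating $m$ and $s$

Let $\bar\rho_j=\mathbb E_1Z^j$ and $\Psi=\{\Psi_j(\cdot;\bar\rho)/(j!)^2\}_{j>k}$. Write $\widehat{\mathrm{Cov}}$ for the sample covariance over $i\le N$. For $\ell^2$-valued variables, it takes values in $\ell^2\otimes\ell^2$.

**Lemma 4.** *Let $w$ be either $W$ or a uniformly bounded real function that depends only on the first block. Along any sequence in $\mathcal P_k$,*
$$\widehat{\mathrm{Cov}}\{w(X),\hat\Psi(\hat Z)\}=\widehat{\mathrm{Cov}}\{w(X),\Psi(Z)\}+\Xi+o_p(n^{-1/2}).$$
*The $j$th component of $\Xi$ has norm at most $K\eta(V_{j-1}+V_j)$. In particular, $\Xi=0$ under $H_0$. Moreover, $N^{-1}\sum_i\|\hat\Psi(\hat z_i)-\Psi(z_i)\|^2=o_p(1)$.*

*Proof.* Condition on the first block and on $N$, which is of exact order $n$ in probability. For bounded $w$ and any square-integrable $Q$,
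$$\mathbb E\|\widehat{\mathrm{Cov}}(w,Q)-\mathrm{Cov}_1(w,Q)\|^2\le K\,\mathbb E_1\|Q\|^2/N. \tag{11}$$

We have $\hat Z-Z=\delta_1(X)+\delta_2(X)Z$, where $\delta_1=(m-\hat m)/\hat s$ and $\delta_2=s/\hat s-1$. These functions are bounded, and $\mathbb E_1(\delta_1^2+\delta_2^2)\le K\eta^2$. If $k=1$, then $\delta_2=0$.

The map $\phi(z)=\{z^j/(j!)^2\}_{j>k}$ and its first two derivatives have norm at most $\sum_{l\ge0}|z|^l/(l!)^2\le e^{2\sqrt{|z|}}$. By (7), every power of this envelope has a bounded conditional mean. Hence, if $q(z)$ is any of $\phi(z)$, $\phi'(z)$, $z\phi'(z)$, $\Psi(z)$, $z$ or $z^2$,
$$\mathbb E_1\|q(\hat Z)-q(Z)\|^2\le K\eta^2. \tag{12}$$

The difference $\hat\Psi-\Psi$ is a polynomial in $z$ of degree at most $k$. Its coefficients are linear in the errors of the sample means of $\phi(\hat Z)$, $\phi'(\hat Z)$ and $\hat Z\phi'(\hat Z)$, so they are $O_p(\eta+n^{-1/2})$. Together with (12), this proves the last assertion.

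For $i\le k$ we have $\mathrm{Cov}_1(w,Z^i)=0$, so $\widehat{\mathrm{Cov}}(w,\hat Z^i)=O_p(\eta+n^{-1/2})$. Replacing $\hat\Psi$ by $\Psi$ therefore costs $O_p(\eta^2+n^{-1})$.

By (11) and (12), $\widehat{\mathrm{Cov}}\{w,\Psi(\hat Z)-\Psi(Z)\}$ equals its population value up to $O_p(\eta n^{-1/2})$. By Taylor's theorem, that value is $\Xi+O(\eta^2)$, where
$$\Xi=\mathrm{Cov}_1\big[w,\ \delta_1\mathbb E_1\{\Psi'(Z)\mid X\}+\delta_2\mathbb E_1\{Z\Psi'(Z)\mid X\}\big].$$
Direct calculation gives $\mathbb E_1\{\Psi_j'(Z;\bar\rho)\mid X\}=j\{\rho_{j-1}(X)-\bar\rho_{j-1}\}$. For $k=2$, it also gives $\mathbb E_1\{Z\Psi_j'(Z;\bar\rho)\mid X\}=j\{\rho_j(X)-\bar\rho_j\}$. The Cauchy–Schwarz inequality now bounds the components of $\Xi$, and (4) makes the other errors $o_p(n^{-1/2})$. ∎

### S5 Proof of Theorem 2

Take a convergent sequence of null parameters. Given $D=1$, the residual $Z=\varepsilon$ is independent of $X$, and $\Psi(Z)$ has mean zero. By Lemma 4, $T_n$ is the squared norm of
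$$N^{-1/2}\sum_{i=1}^N\{W(x_i)-\mathbb E_1W\}\otimes\Psi(z_i)+o_p(1).$$
The summands are independent, have bounded fourth moments, and have covariance $\Sigma_W\otimes\Sigma_\Psi$, the tensor product of the two covariance operators. By (7) and the factorial weights, the tails of the two traces are uniformly small. The Lindeberg theorem, applied to finitely many coordinates, therefore gives
$$T_n\to\sum_{l,l'}\lambda_l\lambda'_{l'}\chi^2_{ll'}\quad\text{in distribution},$$
where $\lambda_l$ and $\lambda'_{l'}$ are the eigenvalues of the limiting operators.

Neither operator is zero. Indeed, $X$ is nondegenerate by (C3), $\Psi_{k+1}$ is a nonconstant polynomial, and $F$ has a density. The limiting distribution function is therefore continuous, and strictly increasing on $(0,\infty)$.

By Lemma 4 and the law of large numbers, the entries and traces of the sample covariance operators converge in probability to those of the limits. For positive operators this implies convergence in trace norm, so the eigenvalue sequences converge in $\ell^1$. Hence $q_n$ converges in probability to the upper $\alpha$ quantile of the limit. ∎

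### S6 Proof of Theorem 3

(i) Suppose that the power stays bounded away from one along some sequence of the stated alternatives. Pass to a convergent subsequence. Its limiting error law lies in $\mathcal F$, so Lemma 3 applies.

Let $j$ be the smallest index with $\limsup\Lambda_j/|\gamma_n|^r>0$. Along a further subsequence, $\Lambda_j\ge|\gamma_n|^r/K$ and $\Lambda_{j-1}=o(\Lambda_j)$.

We have $\mathrm{Cov}_1\{W,\Psi_j(Z;\bar\rho)\}=\mathrm{Cov}_1(W,\rho_j)$. So Lemma 4, (10) and (11) give
$$(j!)^2T_n^{1/2}\ \ge\ N^{1/2}\{\Lambda_j-K\eta(\Lambda_j+\gamma_n^2)\}-O_p(1).$$
Here $\eta\gamma_n^2=o_p(|\gamma_n|^r)$. This is immediate for $r\le2$. For $r=3$, it follows from $\eta=o_p(n^{-1/4})$ and $|\gamma_n|\ge n^{-1/6}$. As $n^{1/2}|\gamma_n|^r\to\infty$, we obtain $T_n\to\infty$ in probability.

By Markov's inequality, $q_n\le\alpha^{-1}\sum_{l,l'}\hat\lambda_l\hat\lambda'_{l'}=O_p(1)$. The power therefore tends to one, a contradiction.

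(ii) Write $\gamma=\gamma_n$ and define
$$\tilde\omega(v)=\exp\Big\{\sum_{1\le i<r}\theta_i(x)(\gamma v)^i/i!\Big\},\qquad \tilde R_x(dv)\propto\tilde\omega(v)F(dv).$$
For small $\gamma$, the law $\tilde R_x$ is that of the following variable:

- $\varepsilon$, if $r=1$;
- $\varepsilon+\nu_2\gamma\theta_1$, if $r=2$ and $k=1$;
- $(\varepsilon+\gamma\theta_1)/(1-\kappa\gamma\theta_1)$, if $r=2$ and $k=2$;
- $\gamma\theta_1/(1-\gamma^2\theta_2)+\varepsilon/(1-\gamma^2\theta_2)^{1/2}$, if $r=3$.

Consider the MAR model that has the same $P_X$ and response rate $p$ as the alternative, and in which $\{Y-\mu(x)\}/\sigma(x)$ has law $\tilde R_x$ given $X=x$. By the list above, it satisfies (1) with error law $F$, and with unit scale if $k=1$. Its location function, scale function and baseline $G^{-1}(p)$ are smooth functions of $(\mu,\sigma,a,\gamma)$ that reduce to $\mu$, $\sigma$ and $a$ at $\gamma=0$. They differ from these by $O(\gamma)$ in Hölder norm, so the model belongs to $\mathcal P_k$ for large $n$. The list also gives the stated difference of means.

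Let $\omega$ be as in the proof of Lemma 2. As functions of $y=\gamma v$, $\omega$ and $\tilde\omega$ have the same Taylor polynomial of degree $r-1$. Hence
$$(\omega-\tilde\omega)^2/\tilde\omega\le K|y|^{2r}\exp(K|y|^{r-1}).$$
For small $\gamma$, the integral of the right-hand side against $F$ is $O(\gamma^{2r})$. This follows from (C2) if $r\le2$, and from normality if $r=3$.

The normalizing constants of $R_x$ and $\tilde R_x$, namely $\int\omega\,dF$ and $\int\tilde\omega\,dF$, tend to one. So the chi-squared divergence of $R_x$ from $\tilde R_x$ is $O(\gamma^{2r})$, uniformly in $x$. The two models give the same law to $(X,D)$. The divergence between the observed samples is therefore at most $(1+K\gamma_n^{2r})^n-1$, which tends to zero. ∎

### S7 Proof of Theorem 4

(i) and (ii). Take either a convergent null sequence, for which we put $\gamma_0=0$, or the stated alternatives. At the limiting parameter, let $A=(A_j)_{k<j\le J}$, let $V=\mathrm{Var}_1(\theta_1)$, and let $\Sigma$ be the covariance matrix of $\{\Psi_j(\varepsilon;\nu)\}_{k<j\le J}$. Then $V>0$ by (C3). Also $\Sigma$ is nonsingular, because the polynomials have distinct positive degrees and $F$ has a density.

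By (4), $\hat\theta-\theta_1\to0$ in $L^2$, in probability. By (8), $V_j=O(n^{-1/2})$. Lemma 4 then gives
$$S_j(\hat\theta)=N^{1/2}\,\widehat{\mathrm{Cov}}\{\theta_1(X),\Psi_j(Z;\bar\rho)\}+o_p(1).$$
By (8), the population covariance is $\gamma VA_j+o(n^{-1/2})$. Also $N/n\to\mathrm{pr}(D=1)$. The vector of leading terms is therefore asymptotically
$$\mathcal N\{\gamma_0\,\mathrm{pr}(D=1)^{1/2}VA,\ V\Sigma\}.$$
It is independent of $\hat b$, while $\hat V\to V$ and $\hat\Sigma\to\Sigma$ in probability. This proves (i), and also the limit in (ii) when $A=0$. If $A\neq0$, then $\hat b\to\Sigma^{-1}A$ in probability. In either case the limit in (ii) holds with
$$\mathcal I_J=\mathrm{pr}(D=1)\,V\,A^\top\Sigma^{-1}A.$$

The quantity $A^\top\Sigma^{-1}A$ is the squared norm of the projection of $\varepsilon$ on the span of $\Psi_{k+1},\dots,\Psi_J$ in $L^2(F)$. Let $\mathcal T$ be the span of $1$ and $\psi$, together with $v\psi-1$ if $k=2$. Integration by parts shows that each $\Psi_j$ is orthogonal to $\mathcal T$.

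Consider the bounded operator
$$q\mapsto q-\mathbb Eq-\mathbb E(q\psi)\,v-\tfrac12(k-1)\,\mathbb E\{q(\varepsilon\psi-1)\}(v^2-1).$$
It fixes $\mathcal T^\perp$ and maps polynomials into the span of the $\Psi_j$. Polynomials are dense in $L^2(F)$ by (C2). So the span of the $\Psi_j$ is dense in $\mathcal T^\perp$, and $A^\top\Sigma^{-1}A\uparrow\Delta$.

(iii) Let $(c_1,c_2)$ attain the minimum in (5). At the null parameter, put $\bar\theta=\mathbb E_1\theta_1(X)$ and $\tilde\theta=\theta_1-\bar\theta$. Let $t=\gamma\bar\theta$, and let $\varepsilon_t$ have density proportional to $f(v)(1+t[v])$, where $[v]$ is $v$ truncated to $[-t^{-1/2},t^{-1/2}]$.

Consider the MAR model that has the same $P_X$ and response rate as the alternative, and in which
$$\{Y-\mu(X)\}/\sigma(X)=\gamma c_1\tilde\theta(X)+\{1+\gamma c_2\tilde\theta(X)\}\varepsilon_t .$$
Centre $\varepsilon_t$, and also rescale it if $k=2$. The functions in (C1) then change by $O(\gamma)$ in Hölder norm. The density of $\varepsilon_t$ is $f\{1+O(t^{1/2})\}$. Since $L'<L$, this model lies in $\mathcal P_k$ for large $n$.

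Both this path and the alternative path are differentiable in quadratic mean at $\gamma=0$. For the alternative, this follows from the boundedness of $G'$ and dominated convergence. For the MAR path, $\varepsilon_t$ has score $v$ in $t$. The affine maps act unitarily on root densities, and differentiably at $f^{1/2}$ by the assumption on $\psi$, so the scores add.

The two paths share the law of $(X,D)$. Their complete-case scores are $\theta_1\varepsilon$ and $\bar\theta\varepsilon+\tilde\theta\{c_1\psi+c_2(\varepsilon\psi-1)\}$. The difference of the full scores is therefore
$$D\,\tilde\theta(X)\big[\varepsilon-c_1\psi(\varepsilon)-c_2\{\varepsilon\psi(\varepsilon)-1\}\big],$$
which has variance $\mathcal I$.

By local asymptotic normality (van der Vaart, 1998, Theorem 7.2) and Le Cam's third lemma, the log-likelihood ratio of the alternative to this MAR model is asymptotically $\mathcal N(-\gamma_0^2\mathcal I/2,\gamma_0^2\mathcal I)$ under the latter. The Neyman–Pearson lemma gives the bound. ∎
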